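\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}
\title{Path independent singular limit for the compressible Navier--Stokes equations with the hard sphere pressure law on expanding domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the compressible Navier--Stokes system with a hard--sphere pressure, the no--slip boundary condition and ill--prepared data on domains expanding to $\R^3$. We prove convergence to the incompressible Euler system when the Mach number $\eps$ and the viscosity $\nu$ tend to zero and the radius $R$ tends to infinity, with no relation among the three parameters. In particular, acoustic waves may be reflected by the boundary arbitrarily many times. The result was previously known for $\eps/\nu\to0$ and $\eps R\to\infty$. If the waves do not reach the boundary, we obtain the rate $\eps|\log\eps|+\nu$ in the energy norm and show that it is optimal for genuinely nonlinear pressure laws.
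\end{abstract}

\section{Introduction}
Let $T>0$ and let $\Omega\subset\R^3$ be a bounded domain. The density $\rho$ and the velocity $u$ of a viscous barotropic fluid with Mach number $\eps\in(0,1]$ and Reynolds number $\nu^{-1}\geq1$ obey
\begin{equation}\label{NS}
\begin{alignedat}{2}
\partial_t\rho+\dvr(\rho u)&=0&&\text{ in }(0,T)\times\Omega,\\
\partial_t(\rho u)+\dvr(\rho u\otimes u)+\eps^{-2}\nabla p(\rho)&=\nu\dvr\mathbb S(\nabla u)&&\text{ in }(0,T)\times\Omega,\\
u&=0&&\text{ on }(0,T)\times\partial\Omega,
\end{alignedat}
\end{equation}
where $\mathbb S(\nabla u)=\nabla u+(\nabla u)^\top-\frac23\dvr u\,\mathbb I$. The pressure is of hard--sphere type:
\begin{equation}\label{Press}
p\in C^1([0,\bar\rho))\cap C^2((0,\bar\rho)),\quad p(0)=0,\quad p'>0\text{ on }(0,\bar\rho),\quad\lim_{z\to\bar\rho_-}p(z)=\infty.
\end{equation}
The main example is the Carnahan--Starling law \cite{CS}. We consider flows near the constant density $1<\bar\rho$ and assume $p'(1)=1$. Any other reference density, sound speed and shear viscosity can be reduced to this case by multiplying $\rho$, $p$, $\eps$ and $\nu$ by constants. Weak solutions exist if $p$ blows up like $(\bar\rho-\rho)^{-\beta}$ with $\beta>\frac52$, see \cite{FZ,FLM,KN}. Our results concern every weak solution and use no assumption on the rate of blow--up.

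The inviscid incompressible limit in the absence of a boundary was studied by Masmoudi \cite{Ma}. For a fixed domain with the no--slip condition the inviscid limit is open even for incompressible fluids; see the criteria of Kato \cite{Ka} and Sueur \cite{Su}, and the work of Masmoudi et al.\ \cite{MSWZ} on a slab in which only the vertical viscosity vanishes. Kelliher et al.\ \cite{KLN} proved the inviscid limit for incompressible fluids on domains whose radius $R$ tends to infinity. Feireisl, Ne\v casov\'a and Sun \cite{FNS} treated isentropic fluids with ill--prepared data under the condition $\eps R\to\infty$, which keeps the acoustic waves away from the boundary. The recent result of Tang, Wiedemann and Zhu \cite{TWZ} for degenerate viscosities uses the same condition.

The starting point of this paper is the theorem of Kalousek and Ne\v casov\'a \cite{KN} for the hard--sphere pressure. For $R>D+T/\eps$, where $D$ is the size of the support of the data, they bound the squared distance between a weak solution and the sum of the Euler flow and the acoustic wave by
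\begin{equation}\label{Old}
C\big(\eps^{\theta}+\nu+\eps\nu^{-1}+\text{initial error}\big)\exp\big(C\eps^{4/3}\nu^{-1}\big),\qquad\theta<1.
\end{equation}
They deduce convergence along paths on which $\eps/\nu\to0$ and $\eps R\to\infty$. We improve this in two ways.
\begin{itemize}
\item Convergence holds along \emph{every} path $\eps\to0$, $\nu\to0$, $R\to\infty$, for a larger class of domains and data (Theorem \ref{Thm:Limit} and Corollary \ref{Cor}).
\item For $R>D+T/\eps$ the bound \eqref{Old} can be replaced by $C(\eps^2|\log\eps|^2+\nu^2+\text{initial error})$. The term $\nu^2$ is optimal, and so is $\eps^2|\log\eps|^2$ if $p''(1)\neq-2$ (Theorem \ref{Thm:Rate}).
\end{itemize}

Two difficulties have to be overcome. The first is that near $\bar\rho$ the pressure is not dominated by its potential. In \cite{FLN,KN} it is estimated by the Bogovskii operator. The convective term must then be controlled by the dissipation, which produces negative powers of $\nu$. We use instead a test function obtained from a Monge--Amp\`ere equation, for which the uncontrolled part of the inertial terms has a favourable sign. Such test functions were used for inviscid gases by Serre \cite{Se}. Hong, Peng and Zhu \cite{HPZ} recently exploited the same sign, with a relaxed transport map, in the existence theory for isentropic viscous fluids. The estimate of the time derivative of the potential goes back to Loeper \cite{Lo}, see also \cite{ACDF}. What we add is an estimate that holds up to a no--slip boundary, is linear in the relative entropy, and is uniform in $\eps$, $\nu$ and the size of the domain.

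The second difficulty is the boundary layer created by the reflected waves. We show that on time average these waves are small both in the maximum norm and in $L^2(\partial\Omega)$. For $\nu\lesssim\eps$ this makes a corrector of Kato's type \cite{Ka} effective without any assumption on the dissipation. For $\nu\gg\eps$ the damping found by Desjardins et al.\ \cite{DGLM} may be of leading order, and we resolve the layer of width $\sqrt{\eps\nu}$ uniformly with respect to the domain.

Section \ref{Sec:Weak} contains the definition of weak solutions and the pressure estimate. The results on the singular limit are stated and proved in Section \ref{Sec:Limit}. Three stationary lemmas, on the Monge--Amp\`ere equation, on Kato's corrector and on the Stokes layer, are proved in the Appendix.

\section{Definition of weak solutions and preliminaries}\label{Sec:Weak}
We write $\|\cdot\|_q$ for the norm of $L^q$. For $q\geq2$ we set $\tilde L^q=L^2\cap L^q$ and $\tilde W^{1,q}=H^1\cap W^{1,q}$. Further,
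\[
\mathcal Lz=\dvr\mathbb S(\nabla z)=\Delta z+\tfrac13\nabla\dvr z,\qquad a(z,z')=\int_\Omega\mathbb S(\nabla z):\nabla z',
\]
so that $a(z,z)\geq\|\nabla z\|_2^2$ on $H^1_0(\Omega)$. Let $P(\rho)=\rho\int_1^\rho p(z)z^{-2}\,dz$, whence $P''(\rho)=p'(\rho)/\rho$. For a function $F$ put $F(\rho|r)=F(\rho)-F(r)-F'(r)(\rho-r)$. The relative entropy and the density fluctuation are
\[
\E(\rho,u|r,U)=\int_\Omega\Big(\frac12\rho|u-U|^2+\eps^{-2}P(\rho|r)\Big),\qquad\sigma=\frac{\rho-1}{\eps}.
\]

\begin{Definition}
A pair $(\rho,u)$ is a finite--energy weak solution of \eqref{NS} with given initial data if
\begin{itemize}
\item $0\leq\rho<\bar\rho$ a.e., $p(\rho)\in L^1((0,T)\times\Omega)$, $u\in L^2(0,T;H^1_0(\Omega))$, and $\rho$, $\rho u$ belong to $C_w([0,T];L^2(\Omega))$ and attain the initial data;
\item the continuity equation holds with test functions in $C^1([0,T]\times\overline\Omega)$ and the momentum equation with test functions in $C^1_c([0,T]\times\Omega)$;
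\item $\E(\rho,u|1,0)(t)+\nu\int_0^ta(u,u)\leq\E(\rho,u|1,0)(0)$ for a.a.\ $t\in(0,T)$.
\end{itemize}
\end{Definition}
The weak solutions of \cite{KN} have these properties. Since $p(\rho)$ is integrable, Lipschitz test functions are admissible, provided that they vanish on $\partial\Omega$ in the case of the momentum equation. Hence for Lipschitz $s$, $U$ with $U|_{\partial\Omega}=0$,
\begin{equation}\label{Test}
\begin{split}
\Big[\int_\Omega\rho u\cdot U+\sigma s\Big]_0^t={}&\int_0^t\!\!\int_\Omega\rho u\cdot(\partial_tU+\eps^{-1}\nabla s)+\sigma(\partial_ts+\eps^{-1}\dvr U)\\
&+\int_0^t\!\!\int_\Omega\big(\rho u\otimes u:\nabla U+\eps^{-2}p(\rho|1)\dvr U\big)-\nu\int_0^ta(u,U).
\end{split}
\end{equation}
Suppose in addition that $\eps\partial_ts+\dvr U=0$ and that $r=1+\eps s$ takes values in $(0,\bar\rho)$. With $w=u-U$ and $\E=\E(\rho,u|r,U)$, the relative entropy inequality of \cite{FJN} (see also \cite[Section 2]{KN}) reads
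\begin{equation}\label{REI}
\begin{split}
\E(t)+\nu\int_0^ta(u,w)\leq\E(0)&-\int_0^t\!\!\int_\Omega\rho w\cdot\big(\partial_tU+u\cdot\nabla U+\eps^{-1}P''(r)\nabla s\big)\\
&-\int_0^t\!\!\int_\Omega\big((\sigma-s)P''(r)\dvr(sU)+\eps^{-2}p(\rho|r)\dvr U\big).
\end{split}
\end{equation}

Let $\rho_*=\frac12(1+\bar\rho)$ and $c_0=\frac14\min\{1,\bar\rho-1\}$. We call
\[
p_c=p(\rho)\mathbf 1_{\{\rho>\rho_*\}}
\]
the congested part of the pressure. For $|r-1|\leq c_0$ and $0\leq\rho<\bar\rho$, assumption \eqref{Press} gives
\begin{equation}\label{Point}
P(\rho|r)\geq c(\rho-r)^2,\quad|p(\rho)-p_c-p(r)|\leq C|\rho-r|,\quad|p(\rho|r)-p_c|\leq C(\rho-r)^2.
\end{equation}
In particular, a bound on the initial energy implies
\begin{equation}\label{Energy}
\esssup_{(0,T)}\big(\|\sqrt\rho u\|_2+\|\sigma\|_2\big)+\nu\int_0^T\|\nabla u\|_2^2\leq C.
\end{equation}

Let $\alpha\in(0,\frac12]$ and $A>0$. A bounded domain is \emph{of type $(\alpha,A)$} if, in the ball of radius $1/A$ around any boundary point and in suitable Cartesian coordinates, it is given by $x_3>\gamma(x')$ with $\|\gamma\|_{C^{2,\alpha}}\leq A$. Let $d$ be the distance to $\partial\Omega$, $\n=\nabla d$ and $\Gamma_\delta=\{x\in\Omega:d(x)<\delta\}$. There is $d_0>0$ such that $d$ is bounded in $C^2(\Gamma_{4d_0})$. Integration along normals gives, for $z\in H_0^1(\Omega)$, $g\in H^1(\Omega)$ and $\delta\leq d_0$,
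\begin{equation}\label{Hardy}
\|z/d\|_{L^2(\Gamma_{d_0})}\leq C\|\nabla z\|_2,\qquad\|g\|^2_{L^2(\Gamma_\delta)}\leq C\delta\|g\|^2_{L^2(\partial\Omega)}+C\delta^2\|\nabla g\|_2^2\leq C\delta\|g\|_{H^1}^2.
\end{equation}
Here and below, constants depend on the domain only through its type.

The following theorem is the pressure estimate announced in the introduction.

\begin{Theorem}\label{Thm:Press}
Let $\Omega$ be of type $(\alpha,A)$ and let $(\rho,u)$ be a finite--energy weak solution with $\E(\rho,u|1,0)(0)\leq E$. Let $s$, $U$ be Lipschitz on $[0,T]\times\overline\Omega$, with $U|_{\partial\Omega}=0$, $\eps\partial_ts+\dvr U=0$ and
\[
\|(s,U)\|_{\tilde L^\infty}+\|\nabla U\|_2+\|\partial_tU+\eps^{-1}\nabla s\|_2\leq E\quad\text{a.e.\ in }(0,T).
\]
There are $\eps_0,C>0$ depending only on $p,\alpha,A,E$ such that for $\eps\leq\eps_0$, all $\nu\in(0,1]$ and every interval $J\subset(0,T)$ of length at most $\eps$,
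\begin{equation}\label{PressEst}
\eps^{-2}\int_J\int_\Omega p_c\leq C\eps\Big(\esssup_J\E(\rho,u|1+\eps s,U)+\nu\int_J\|\nabla(u-U)\|_2^2+\eps^2+\eps\nu\Big).
\end{equation}
\end{Theorem}

\begin{proof}
Put $r=1+\eps s$, $w=u-U$, $\E=\E(\rho,u|r,U)$, $\delta=\eps\nu$ and $m=\rho u-U=\rho w+\eps\sigma U$. The equation $\partial_t(\rho-r)+\dvr m=0$ holds with test functions that need not vanish on $\partial\Omega$. Moreover,
\begin{equation}\label{Basic}
\|\rho-r\|_2\leq C\eps\min\{1,\E^{1/2}\},\qquad\|m\|_2^2\leq C(\E+\eps^2).
\end{equation}
We fix $\theta=\theta_0/(32\bar\rho)$, where $\theta_0$ comes from Lemma \ref{Lem:MA}.

\emph{Step 1: charts.} Let $\ell>0$ be small. Constants $C$ may depend on $\ell$, while constants $C_0$ do not. We cover $\overline\Omega$ by finitely many sets $O_j=\Phi_j(Q_j)$, where $Q_j$ is a cube centred at the origin with side comparable to $\ell$. We require that the images of the cubes $\frac12Q_j$ still cover $\overline\Omega$, that the overlap is at most $C_0$, and that
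\[
|D\Phi_j^\top D\Phi_j-\mathbb I|\leq C_0\ell,\qquad|D^2\Phi_j|\leq C_0.
\]
For an interior chart, $O_j\subset\Omega$ and $\Phi_j$ is a translation. For a boundary chart, $O_j\cap\Omega$ corresponds to $y_3>0$ and $\partial_3\Phi_j$ is normal to $\partial\Omega$ on $y_3=0$. If the boundary is the graph of $\gamma$ with $\nabla\gamma(0)=0$ and $\Theta$ is a mollifier, such a chart is
\[
\Phi_j(y)=(y',\gamma(y'))+y_3\int_{\R^2}\big(-\nabla\gamma(y'-y_3z'),1\big)\Theta(z')\,dz'.
\]
Choose $\chi_j\in C_c^\infty(Q_j)$, even in $y_3$, with $0\leq\chi_j\leq1$ and $\chi_j=1$ on $\frac12Q_j$. We identify functions on $O_j$ and on $Q_j$, and drop the index $j$ where possible. Integrals over $O_j$ are taken over $O_j\cap\Omega$.

\emph{Step 2: the test function.} Let $G=(D\Phi)^{-1}$ and
\[
\hat\rho=|\det D\Phi|(\rho-r),\qquad\hat m=|\det D\Phi|\,Gm.
\]
In a boundary chart extend $\hat\rho,\hat m_1,\hat m_2$ evenly and $\hat m_3$ oddly in $y_3$. Then $\partial_t\hat\rho+\dvr\hat m=0$ in the whole cube $Q$. We regard $Q$ as a torus and denote the mean value by $\langle\cdot\rangle$. The function $f=\chi\hat\rho-\langle\chi\hat\rho\rangle$ satisfies $|f|\leq4\bar\rho$ and
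\[
\partial_tf+\dvr F=0,\qquad F=\chi\hat m+z,\qquad z=-\nabla\Delta^{-1}\big(\hat m\cdot\nabla\chi-\langle\hat m\cdot\nabla\chi\rangle\big).
\]
Note that $\|z\|_3\leq C\|m\|_{L^2(O_j)}$. Let $f_\kappa$, $F_\kappa$ be the radial mollifications in $y$ at scale $\kappa$. For each $t$ let $\phi$ be the periodic function with zero mean such that
\begin{equation}\label{MAeq}
\det M=1+\theta f_\kappa,\qquad M=\mathbb I+D^2\phi>0.
\end{equation}
By Lemma \ref{Lem:MA} it is smooth in $y$, and its spatial derivatives are Lipschitz in $t$. The same lemma, the embedding $W^{1,4}\subset L^\infty$ and \eqref{Basic} give
\begin{equation}\label{PhiEst}
\|\nabla\phi\|_{H^1}\leq C\|\rho-r\|_{L^2(O_j)},\qquad\|\nabla\phi\|_\infty\leq C\eps^{1/2},\qquad\|M\|_3\leq C.
\end{equation}
Define $\varphi_j=\chi G^\top\nabla_y\phi$ and $\varphi=\sum_j\varphi_j$. In a boundary chart $\phi$ is even in $y_3$ by uniqueness, so $\varphi_j\cdot\partial_3\Phi=\chi\partial_3\phi=0$ on $\partial\Omega$. Thus $\varphi$ is Lipschitz and tangent to $\partial\Omega$, and
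\begin{equation}\label{VarphiEst}
\nabla_x\varphi_j=\chi G^\top(M-\mathbb I)G+O(|\nabla\phi|),\qquad\|\varphi\|_{H^1}\leq C\eps\E^{1/2},\qquad\|\varphi\|_\infty\leq C.
\end{equation}
Our test function is $\tilde\varphi=\varphi-K_\delta\varphi$, with $K_\delta$ from Lemma \ref{Lem:Kato}. It vanishes on $\partial\Omega$ and $\dvr\tilde\varphi=\dvr\varphi$.

\emph{Step 3: the divergence.} The inequality between the arithmetic and geometric means, applied to the eigenvalues of $G^\top MG$, yields
\[
\dvr\varphi_j\geq3\chi\big((1+\theta f_\kappa)^{1/3}-1\big)-C_0\ell-C\eps^{1/2}.
\]
On $\{\rho>\rho_*\}$ we have $f\geq\frac12c_0\chi-C\eps$. At each point some $\chi_j$ equals one, and the overlap is at most $C_0$. We can therefore fix first $\ell$ and then $\eps_0$ so that $\liminf_{\kappa\to0}\dvr\varphi\geq c>0$ a.e.\ on $\{\rho>\rho_*\}$. Since $\dvr\varphi\geq-C$, Fatou's lemma gives
\begin{equation}\label{Lower}
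\liminf_{\kappa\to0}\int_J\int_\Omega p_c\dvr\varphi\geq c\int_J\int_\Omega p_c.
\end{equation}

\emph{Step 4: the inertial terms.} Put
\[
I_j=\int_{O_j}\chi\rho|M^{1/2}Gw|^2\,dx,\qquad B_j=\|M^{1/2}\chi\hat m\|_{L^2(Q)},\qquad N_j=\|M^{-1/2}\nabla\partial_t\phi\|_{L^2(Q)}.
\]
By \eqref{VarphiEst},
\begin{equation}\label{Conv}
\int_\Omega\rho w\otimes w:\nabla\varphi_j\geq I_j-C\int_{O_j}\rho|w|^2.
\end{equation}
Since $m=\rho w+(\rho-1)U$ and $|M||\rho-1|^2\leq C(|\rho-1|^2+|D^2\phi|^2)$, we also have
\begin{equation}\label{Bj}
B_j^2\leq8\bar\rho I_j+C\int_{O_j}\big(|\rho-1|^2+|\rho-r|^2\big).
\end{equation}
Differentiating \eqref{MAeq} in time gives $\dvr\big((\det M)M^{-1}\nabla\partial_t\phi\big)=-\theta\dvr F_\kappa$. Testing with $\partial_t\phi$ and using $\det M\geq\frac12$ and $\|M\|_3\leq C$, we get
\[
N_j\leq2\theta\|M^{1/2}F_\kappa\|_2\leq2\theta B_j+C\|m\|_{L^2(O_j)}+C\|F_\kappa-F\|_3.
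\]
The last term tends to zero in $L^2(J)$ as $\kappa\to0$. Next, $|\int_\Omega m\cdot\partial_t\varphi_j|\leq B_jN_j$. The field $K_\delta\partial_t\varphi_j$ vanishes outside $\Gamma_\delta\cap O_j$, and
\[
\|K_\delta\partial_t\varphi_j\|_{3/2}\leq C\|\nabla\partial_t\phi\|_{3/2}\leq C\|M\|_3^{1/2}N_j\leq CN_j.
\]
Consequently,
\begin{equation}\label{Time}
\Big|\int_\Omega m\cdot\partial_t(\varphi_j-K_\delta\varphi_j)\Big|\leq4\theta B_j^2+C\big(\|m\|^2_{L^2(O_j)}+\|m\|^2_{L^3(\Gamma_\delta\cap O_j)}+\|F_\kappa-F\|_3^2\big).
\end{equation}
If $O_j$ meets $\Gamma_\delta$, then $O_j\cap\Omega\subset\Gamma_{d_0}$. Hence for $g\in H_0^1(\Omega)$, interpolation between $L^2$ and $L^6$ and \eqref{Hardy} give
\[
\sum_j\|g\|^2_{L^3(\Gamma_\delta\cap O_j)}\leq C\|g\|_{L^2(\Gamma_\delta)}\|g\|_{H^1(\Gamma_{d_0})}\leq C\delta\|\nabla g\|_2^2.
\]
We apply this to $u$ and $U$, noting that $|m|\leq\bar\rho|u|+|U|$. As $32\bar\rho\theta\leq1$, the term $I_j$ in \eqref{Conv} absorbs the one coming from \eqref{Bj} and \eqref{Time}. Summing over $j$ we obtain
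\begin{equation}\label{Inertia}
\int_\Omega\big(m\cdot\partial_t\tilde\varphi+\rho w\otimes w:\nabla\varphi\big)\geq-C\big(\E+\eps^2+\delta+\delta\|\nabla u\|_2^2\big)-o(1),
\end{equation}
where $o(1)\to0$ in $L^1(J)$ as $\kappa\to0$.

\emph{Step 5: conclusion.} Let $J=(t_1,t_2)$. It suffices to consider almost all $t_1,t_2$. We test the momentum equation with $\tilde\varphi$ and subtract the time derivative of $\int_\Omega U\cdot\tilde\varphi$. This gives
\[
\eps^{-2}\int_J\int_\Omega p_c\dvr\varphi+\int_J\int_\Omega\big(m\cdot\partial_t\tilde\varphi+\rho w\otimes w:\nabla\varphi\big)=\Big[\int_\Omega m\cdot\tilde\varphi\Big]_{t_1}^{t_2}+\int_J\sum_{i=1}^4\mathcal R_i,
\]
where
\begin{align*}
\mathcal R_1&=\nu a(u,\tilde\varphi),\qquad\mathcal R_2=\int_\Omega\rho u\otimes u:\nabla K_\delta\varphi,\\
\mathcal R_3&=\int_\Omega(\partial_tU+\eps^{-1}\nabla s)\cdot\tilde\varphi-\rho(u\otimes u-w\otimes w):\nabla\varphi,\\
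\mathcal R_4&=-\eps^{-2}\int_\Omega\big(p(\rho)-p_c-p(1)-\eps s\big)\dvr\varphi.
\end{align*}
By Lemma \ref{Lem:Kato}, \eqref{Hardy} and \eqref{VarphiEst},
\[
|\mathcal R_1|\leq C\nu\delta^{-1/2}\eps\E^{1/2}\|\nabla u\|_2\leq C(\E+\delta\|\nabla u\|_2^2),\qquad|\mathcal R_2|\leq C\int_{\Gamma_\delta}\frac{|u|^2}{d}\leq C\delta\|\nabla u\|_2^2.
\]
The tensor $\rho(u\otimes u-w\otimes w)$ is bounded in $L^2$, so $|\mathcal R_3|\leq C\eps\E^{1/2}$. By \eqref{Point}, $|\mathcal R_4|\leq C(\E+\eps\E^{1/2})$. Finally, $|\int_\Omega m\cdot\tilde\varphi|\leq C\eps(\E+\eps^2)$. We insert \eqref{Lower} and \eqref{Inertia}, let $\kappa\to0$, and use $|J|\leq\eps$ and $\|\nabla u\|_2^2\leq2\|\nabla w\|_2^2+C$. This proves \eqref{PressEst}.
\end{proof}

\section{Singular limit}\label{Sec:Limit}
Let $\sigma_0\in L^2(\R^3)$ and $u_0\in L^2(\R^3)^3$. Let $u_0=v_0+\nabla\Psi_0$ be the Helmholtz decomposition and assume $v_0\in H^3(\R^3)$. The Euler system
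\begin{equation}\label{Euler}
\partial_tv+v\cdot\nabla v+\nabla\Pi=0,\qquad\dvr v=0,\qquad v(0)=v_0
\end{equation}
has a strong solution on a maximal interval $[0,T_{max})$, see \cite{MB}. We fix $T<T_{max}$. Then $v\in C([0,T];H^3)\cap C^1([0,T];H^2)$ and $\Pi\in C^1([0,T];H^2)$.

In the presence of reflections the acoustic waves are described by the linearization of \eqref{NS},
\begin{equation}\label{Lin}
\partial_ts+\eps^{-1}\dvr V=0,\qquad\partial_tV+\eps^{-1}\nabla s=\nu\mathcal LV,\qquad V|_{\partial\Omega}=0,
\end{equation}
which generates a contraction semigroup on $L^2(\Omega)^4$.

We say that $\Omega$ is \emph{$L$--flat} if, in the ball of radius $L$ around any boundary point and in suitable Cartesian coordinates, it is given by $x_3>\gamma(x')$ with $|\nabla\gamma|\leq1/L$. We consider domains such that
\begin{equation}\label{Dom}
\Omega_n\text{ is of type }(\alpha,A)\text{ and }L_n\text{--flat},\qquad B(0,R_n)\subset\Omega_n,\qquad R_n,L_n\to\infty.
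\end{equation}

\begin{Theorem}\label{Thm:Limit}
Assume \eqref{Press} and \eqref{Dom}, and let $\eps_n\to0$ and $\nu_n\to0$ be arbitrary sequences. Let $(\rho_n,u_n)$ be finite--energy weak solutions of \eqref{NS} in $\Omega_n$ with initial data $(1+\eps_n\sigma_{0,n},u_{0,n})$, where
\[
\sup_n\|\sigma_{0,n}\|_{L^\infty(\Omega_n)}<\infty,\qquad\|\sigma_{0,n}-\sigma_0\|_{L^2(\Omega_n)}+\|u_{0,n}-u_0\|_{L^2(\Omega_n)}\to0.
\]
Let $(s_n^{ac},V_n^{ac})$ solve \eqref{Lin} in $\Omega_n$ with initial data $(\sigma_0,\nabla\Psi_0)$. Then
\begin{equation}\label{Global}
\esssup_{(0,T)}\int_{\Omega_n}\Big(\rho_n|u_n-v-V_n^{ac}|^2+\Big|\frac{\rho_n-1}{\eps_n}-s_n^{ac}\Big|^2\Big)\to0.
\end{equation}
Moreover, for every compact $K\subset\R^3$,
\begin{equation}\label{Local}
\sqrt{\rho_n}\,u_n\to v\quad\text{and}\quad\frac{\rho_n-1}{\eps_n}\to0\qquad\text{in }L^2((0,T)\times K).
\end{equation}
\end{Theorem}

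\begin{Corollary}\label{Cor}
For data as in Theorem \ref{Thm:Limit}, \eqref{Global} and \eqref{Local} hold along every path $\eps\to0$, $\nu\to0$, $R\to\infty$ for each of the following families:
\begin{enumerate}[label=(\alph*)]
\item the domains of \cite{KN}, that is, uniformly $C^{2,\alpha}$ domains $\Omega_R$ which are star--shaped with respect to $B(0,R)$ and satisfy $\partial\Omega_R\subset\{R<|x|<R+D\}$;
\item the dilations $R\Omega$ of any bounded $C^{2,\alpha}$ domain containing the origin.
\end{enumerate}
\end{Corollary}
\begin{proof}
Both families are $R^{1/4}$--flat for large $R$. This is clear in case (b). In case (a) the outer normal $N$ satisfies $x\cdot N(x)\geq R$, whence $|N(x)-x/|x||^2\leq2D/R$. Thus $|N(x)-N(x_0)|\leq CR^{-1/2}$ for boundary points with $|x-x_0|\leq2R^{1/4}$. In this ball a line parallel to $N(x_0)$ crosses the boundary at most once, so the boundary is a graph with slope at most $CR^{-1/2}$.
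\end{proof}

For the quantitative result let $(s,\Psi)$ solve the acoustic system in $\R^3$,
\begin{equation}\label{Free}
\eps\partial_ts+\Delta\Psi=0,\qquad\eps\partial_t\nabla\Psi+\nabla s=0,\qquad(s,\nabla\Psi)(0)=(\sigma_0,\nabla\Psi_0),
\end{equation}
and define $\mathcal D\geq0$ by
\[
\mathcal D^2=\esssup_{(0,T)}\int_\Omega\big(\rho|u-v-\nabla\Psi|^2+|\sigma-s|^2\big).
\]

\begin{Theorem}\label{Thm:Rate}
Assume \eqref{Press}. Let $\sigma_0,u_0$ be supported in $B(0,D)$ with $\|(\sigma_0,u_0)\|_{C^3}\leq D$. Let $\Omega$ be any domain of type $(\alpha,A)$ containing $B(0,R)$, where $R>D+T/\eps$. Let $(\rho,u)$ be a finite--energy weak solution with data $(1+\eps\sigma_{0,\eps},u_{0,\eps})$ such that $\|\sigma_{0,\eps}\|_{\tilde L^\infty}+\|u_{0,\eps}\|_2\leq D$. There are $\eps_1,C>0$, depending only on $p,\alpha,A,D,T$ and $\|v\|_{C([0,T];H^3)}$, such that for $\eps\leq\eps_1$ and all $\nu\in(0,1]$
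\begin{equation}\label{Rate}
\mathcal D\leq C\big(\eps|\log\eps|+\nu+\|\sigma_{0,\eps}-\sigma_0\|_2+\|u_{0,\eps}-u_0\|_2\big).
\end{equation}
The rate is optimal in the following sense. Let $(\sigma_{0,\eps},u_{0,\eps})=(\sigma_0,u_0)$ be smooth and let $\eps,\nu$ be small. Then, with $c>0$ independent of $\eps$, $\nu$ and $R$:
\begin{enumerate}[label=(\alph*)]
\item if $\sigma_0=0$ and $u_0\neq0$ is solenoidal, then $\mathcal D\geq c\nu$;
\item if $u_0=0$, $\sigma_0\neq0$ is radial and supported in $B(0,D/2)$, and $p''(1)\neq-2$, then $\mathcal D+\nu\geq c\,\eps|\log\eps|$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The condition $p''(1)\neq-2$ expresses genuine nonlinearity. It holds for every convex pressure, in particular for the Carnahan--Starling law. Flatness is used only in Lemma \ref{Lem:Disp}, and we do not know whether Theorem \ref{Thm:Limit} remains true without it. We claim no rate when the waves reach the boundary.
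\end{Remark}

Theorem \ref{Thm:Limit} is proved in Subsections \ref{Sub:Ac}--\ref{Sub:Conv}, where we usually omit the index $n$ and write $o(1)$ for quantities vanishing as $n\to\infty$. By passing to subsequences we may assume that
\begin{equation}\label{Cases}
\text{either }\nu/\eps\text{ is bounded, or }\nu/\eps\to\infty.
\end{equation}
The variable $\tau=t/\eps$ denotes the acoustic time.

\subsection{Acoustic system}\label{Sub:Ac}
Let $b$ be a gradient field tangent to $\partial\Omega$. The local $L^q$ and Schauder estimates for the Neumann problem, applied on balls of a fixed radius, give for $q\in\{2,6\}$
\begin{equation}\label{Neumann}
\|b\|_{\tilde W^{1,q}}\leq C(\|\dvr b\|_{\tilde L^q}+\|b\|_2),\qquad\|b\|_{C^{1,\alpha}}\leq C(\|\dvr b\|_{W^{1,6}}+\|b\|_2).
\end{equation}
Reflected waves can refocus, as they do in a ball, so no decay pointwise in time is available. The next lemma gives decay on average.

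\begin{Lemma}\label{Lem:Disp}
Assume \eqref{Dom}. Let $(s,b)=(s_n,b_n)$ be defined for $\tau\geq0$ and $x\in\Omega_n$, where $b$ is a gradient field tangent to the boundary. Suppose that, uniformly in $n$ and $\tau$, $s$ is bounded in $H^1$ and $b$, $\partial_\tau b$ are bounded in $H^1\cap C^{1,\alpha}$. Suppose also that
\[
\sup_{\tau\geq\eps^{-1/2}}\big(\|\partial_\tau s+\dvr b\|_2+\|\partial_\tau b+\nabla s\|_2\big)\to0.
\]
Then
\begin{equation}\label{Disp}
\int_0^T\big(\|(s,b)\|_4^2+\|b\|^2_{L^2(\partial\Omega)}\big)\,dt+\eps\sum_{0\leq i\leq T/\eps}\ \sup_{i\leq\tau\leq i+1}\|\nabla b\|_\infty\to0.
\end{equation}
\end{Lemma}

\begin{proof}
For $X\in H^1(\R^3)$ put $\mathcal N(X)^2=\|X\|_4^2+\|X\|^2_{L^2(\{y_3=0\})}$. Let $\mathsf P_\kappa$ be the Fourier projection onto $\kappa\leq|\xi|\leq1/\kappa$. The inequality
\[
\mathcal N(X)\leq C\|X\|_2^{1/4}\|\nabla X\|_2^{3/4}+C\|X\|_2^{1/2}\|\nabla X\|_2^{1/2}
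\]
shows that
\begin{equation}\label{Cut}
\mathcal N(X-\mathsf P_\kappa X)\leq C\kappa^{1/4}\|X\|_{H^1},\qquad\mathcal N(\mathsf P_\kappa X)\leq C_\kappa\|\mathsf P_\kappa X\|_2.
\end{equation}
We claim that for $\Lambda\geq1$ and $f=\mathsf P_\kappa f$,
\begin{equation}\label{FreeAv}
\frac1\Lambda\int_0^\Lambda\mathcal N\big(e^{\pm i\tau\sqrt{-\Delta}}f\big)^2\,d\tau\leq C_\kappa\Lambda^{-1/2}\|f\|_2^2.
\end{equation}
For the $L^4$ norm this follows from the Strichartz estimate $\|e^{\pm i\tau\sqrt{-\Delta}}f\|_{L^4(\R^4)}\leq C\|f\|_{\dot H^{1/2}}$, see \cite{St}. For the trace, the frequencies $|\xi_3|\leq\Lambda^{-1/2}$ contribute at most $C\Lambda^{-1/2}\|f\|_2^2$ at each time, by the Cauchy--Schwarz inequality in $\xi_3$. On each of the sets $\pm\xi_3>\Lambda^{-1/2}$ we use $|\xi|$ as a variable in place of $\xi_3$. Plancherel's theorem in $(\tau,y')$ then bounds the squared norm of the trace in $L^2(\R\times\R^2)$ by $C\int|\hat f|^2|\xi|/|\xi_3|\leq C_\kappa\Lambda^{1/2}\|f\|_2^2$. This proves \eqref{FreeAv}.

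Choose smooth $\chi_j$ with $\sum_j\chi_j^2=1$ and $|\nabla\chi_j|\leq C/L$, whose supports have diameter at most $L/4$ and bounded overlap. If $\supp\chi_j\subset\Omega$, put $X_j=(s_j,b_j)=\chi_j(s,b)$. If the support meets $\partial\Omega$, use the coordinates $y=(x',x_3-\gamma(x'))$ provided by flatness and put
\[
s_j=\chi_js,\qquad b_j=\chi_j(b',b_3-b'\cdot\nabla\gamma).
\]
We extend the last component oddly and the others evenly in $y_3$. The last component vanishes on $y_3=0$ and the curvature of $\partial\Omega$ is bounded. Therefore
\[
\sum_j\|X_j\|^2_{H^1(\R^3)}\leq C,\qquad\|(s,b)\|_4^2+\|b\|^2_{L^2(\partial\Omega)}\leq C\sum_j\mathcal N(X_j)^2.
\]
We have $\dvr_yb_j=\dvr_x(\chi_jb)$. If $b=\nabla_x\Psi$ and $\Psi$ is extended evenly, then $b_j=\chi_j\nabla_y\Psi+O(\chi_j|b|/L)$. Hence, uniformly for $\tau\geq\eps^{-1/2}$,
\[
\sum_j\big(\|\partial_\tau s_j+\dvr b_j\|_2^2+\|\partial_\tau b_j+\nabla s_j\|_2^2+\|\curl b_j\|_{H^{-1}}^2\big)\leq CL^{-2}+o(1)=o(1).
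\]
Fix $\kappa$ and $\Lambda$, and let $\tau_1\geq\eps^{-1/2}$. The bound on the curl controls the solenoidal part of $\mathsf P_\kappa b_j$, and we apply Duhamel's formula to the rest of $\mathsf P_\kappa X_j$. For $0\leq\tau\leq\Lambda$ we get
\[
\mathsf P_\kappa X_j(\tau_1+\tau)=\sum_\pm e^{\pm i\tau\sqrt{-\Delta}}f_j^\pm+e_j(\tau),\qquad\sum_j\|f_j^\pm\|_2^2\leq C,\qquad\sum_j\|e_j(\tau)\|_2^2=o(1),
\]
uniformly in $\tau$ and $\tau_1$, with all terms in the range of $\mathsf P_\kappa$. By \eqref{Cut} and \eqref{FreeAv}, the average of $\sum_j\mathcal N(X_j)^2$ over $[\tau_1,\tau_1+\Lambda]$ is at most $C\kappa^{1/2}+C_\kappa\Lambda^{-1/2}+o(1)$. The times $\tau\leq\eps^{-1/2}$ contribute $O(\eps^{1/2})$ to the integral in \eqref{Disp}. Letting $n\to\infty$, then $\Lambda\to\infty$ and then $\kappa\to0$, we see that this integral tends to zero, for any $T$.

Finally, $\|\nabla b\|_\infty\leq\kappa\|b\|_{C^{1,\alpha}}+C_\kappa\|b\|_4$ for every $\kappa>0$, so the time average of $\|\nabla b\|_\infty$ tends to zero. This function of $\tau$ is uniformly bounded and Lipschitz. Its supremum over a unit interval is thus at most $C$ times the square root of its integral there. The sum in \eqref{Disp} tends to zero by the Cauchy--Schwarz inequality.
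\end{proof}

\subsection{Correctors}
We first truncate solenoidal fields $z$ on $\R^3$. Let $\chi\in C_c^\infty(B(0,1))$ be equal to one near $\overline{B(0,1/2)}$ and put $\chi_R=\chi(\cdot/R)$. Let $\mathcal B_R$ be the Bogovskii operator \cite[Section III.3]{Ga} on $\{R/2<|x|<R\}$, obtained by scaling from $R=1$. The field
\[
\mathsf T_Rz=\chi_Rz-\mathcal B_R(z\cdot\nabla\chi_R)
\]
is solenoidal and vanishes outside $B(0,R)$. For $R\geq1$,
\begin{equation}\label{Trunc}
\|\mathsf T_Rz-z\|_{H^i(\R^3)}\leq C\|z\|_{H^i(\{|x|>R/2\})},\qquad i=0,\dots,3.
\end{equation}

Next we construct approximate solutions of \eqref{Lin} whose boundary layer is under control. Put $X_0=(\sigma_0,\nabla\Psi_0)$.

\begin{Lemma}\label{Lem:Corr}
Assume \eqref{Dom} and \eqref{Cases}, and fix $\eta\in(0,1)$. For large $n$ there are Lipschitz functions $s$, $V$ on $[0,T]\times\overline\Omega$, bounded in $L^\infty(0,T;\tilde L^\infty)$ and with $V|_{\partial\Omega}=0$, that have the following properties. The constants may depend on $\eta$ but not on $n$.
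\begin{enumerate}[label=(\roman*)]
\item $\|(s,V)(0)-X_0\|_2\leq\eta+o(1)$.
\item We have $\partial_ts+\eps^{-1}\dvr V=g_0$ and $\partial_tV+\eps^{-1}\nabla s=g_1+h$, where $\int_0^T\|(g_0,g_1)\|_2\,dt\leq\eta$ and
\[
\Big|\int_\Omega h\cdot z+\nu a(V,z)\Big|+\eps\|h\cdot z\|_2\leq\beta_n(t)\sqrt\nu\|\nabla z\|_2\quad\text{for all }z\in H_0^1(\Omega),
\]
with $\beta_n\to0$ in $L^2(0,T)$.
\item We have $V=b-Y+Z$, where $(s,b)$ satisfies \eqref{Disp}, $\dvr V=\dvr b$, $Y$ vanishes outside $\Gamma_{d_0}$, and $\sup_t\|Y\|_4\to0$. For some $\delta=\delta_n$ with $\delta/\nu\to0$,
\[
|\nabla Y|\leq C\delta d^{-2},\qquad\|Z\|_{\tilde L^6}+\delta\|\nabla Z\|_{\tilde L^6}\leq C\delta.
\]
If $\nu/\eps$ is bounded, then $Z=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the closure of $\mathcal H_0=C_c^\infty(\R^3)\times\nabla C_c^\infty(\R^3)$ in $L^2$. It contains $X_0$.

\emph{Case 1: $\nu/\eps$ is bounded.} Take $X_1\in\mathcal H_0$ with $\|X_1-X_0\|_2\leq\eta$ and solve
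\[
\partial_\tau s+\dvr b=0,\qquad\partial_\tau b+\nabla s=0\quad\text{in }\Omega,\qquad b\cdot\n|_{\partial\Omega}=0,\qquad(s,b)(0)=X_1.
\]
For large $n$ the support of $X_1$ lies in $\Omega$, so each derivative $\partial_\tau^i(s,b)$ is bounded in $L^2$. By the equations and \eqref{Neumann} we obtain successively bounds for $s$ in $H^1$, for $b$ in $\tilde W^{1,6}$, for $s$ in $\tilde W^{1,6}$ and for $b$ in $C^{1,\alpha}$, together with the same bounds for their $\tau$--derivatives. Thus Lemma \ref{Lem:Disp} applies. Choose $\kappa_n\to0$ so slowly that
\[
\kappa_n^{-1}\int_0^T\|b\|^2_{L^2(\partial\Omega)}\,dt\to0.
\]
Put $\delta=\kappa_n\nu$, $Y=K_\delta b$, $V=b-Y$, $g_0=g_1=0$ and $h=-\eps^{-1}K_\delta\partial_\tau b$. By Lemma \ref{Lem:Kato} and \eqref{Hardy}, the fields $Y$ and $\eps h$ vanish outside $\Gamma_\delta$, are bounded, and are $O(\delta^{1/2})$ in $L^2$. Also $|\nabla Y|\leq C/d$. This gives (i) and (iii). Moreover,
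\[
\nu\int_0^T\|\nabla V\|_2^2\,dt\leq C\nu+C\kappa_n^{-1}\int_0^T\|b\|^2_{L^2(\partial\Omega)}\,dt\to0.
\]
Since $\|z\|_{L^2(\Gamma_\delta)}\leq C\delta\|\nabla z\|_2$, property (ii) holds with
\[
\beta_n=C\big(\sqrt\nu\|\nabla V\|_2+\kappa_n^{3/2}\nu/\eps+\kappa_n\sqrt\nu\big).
\]

\emph{Case 2: $\nu/\eps\to\infty$.} Put $\delta=\sqrt{\eps\nu}$, so that $\delta/\nu\to0$. We construct a solution whose frequencies in $\tau$ stay away from $0$ and $\infty$.

\emph{Construction.} Let $S(\tau)$ be the unitary group of \eqref{Free} on $\mathcal H$ and $S_n(\tau)$ the semigroup of \eqref{Lin}, both in the acoustic time. The generator of $S$ has no kernel in $\mathcal H$. By the spectral theorem there is a real Schwartz function $k_0$, whose Fourier transform has compact support $I\subset\R\setminus\{0\}$, such that
\[
\Big\|\int_\R k_0(\tau)S(-\tau)X_0\,d\tau-X_0\Big\|_2\leq\frac\eta2.
\]
Put $k=k_0(\cdot+\tau_0)$ with $\tau_0$ large, and then take $X_1=(s_1,\nabla\psi_1)\in\mathcal H_0$ close to $S(-\tau_0)X_0$. In this way we achieve
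\begin{equation}\label{kChoice}
\Big\|\int_{-\infty}^0k(\tau)S(-\tau)X_1\,d\tau-X_0\Big\|_2\leq\eta,\qquad\|X_1\|_2\int_0^\infty|k|\leq\eta.
\end{equation}
For $\tau\in\R$ define $(s,V)(\tau)=\int_{-\infty}^\tau k(\tau')S_n(\tau-\tau')X_1\,d\tau'$. This function is bounded in $L^2$ and solves
\begin{equation}\label{Forced}
\partial_\tau s+\dvr V=ks_1,\qquad\partial_\tau V+\nabla s=\delta^2\mathcal LV+k\nabla\psi_1,\qquad V|_{\partial\Omega}=0.
\end{equation}
On bounded intervals of $\tau$ the free wave $S(\tau)X_1$ is smooth and compactly supported. The energy estimate therefore gives $\|S_n(\tau)X_1-S(\tau)X_1\|_2\to0$ for each $\tau\geq0$, and (i) follows from \eqref{kChoice}. We set $(g_0,g_1)=\eps^{-1}kX_1$ and $h=\nu\mathcal LV$. The bound for $(g_0,g_1)$ in (ii) also follows from \eqref{kChoice}.

The Fourier transform of $(s,V)$ in $\tau$ is supported in $I$. At a frequency $\omega\in I$, elimination of $s$ from \eqref{Forced} leads to the Dirichlet problem for
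\[
i\omega-\delta^2\mathcal L-(i\omega)^{-1}\nabla\dvr
\]
with a smooth right--hand side. The real part of the associated form is $\delta^2a$, so the operator is strongly elliptic and invertible. By Schauder theory, for each fixed $n$ the pair $(s,V)$ is a Schwartz function of $\tau$ with values in $C^{1,\alpha}(\overline\Omega)\times C^{2,\alpha}(\overline\Omega)$. In particular, all norms below are finite.

\emph{Uniform bounds.} Let $V=b+W$ be the Helmholtz decomposition in $\Omega$, where $b$ is the gradient part. Then $b$ is tangent to $\partial\Omega$, $\Delta b=\nabla\dvr b$, and
\begin{equation}\label{Split}
\begin{gathered}
\partial_\tau W-\delta^2\Delta W+\nabla\pi=0,\qquad\dvr W=0,\qquad W|_{\partial\Omega}=-b,\\
\partial_\tau s+\dvr b=ks_1,\qquad\partial_\tau b+\nabla s=k\nabla\psi_1+e,\qquad e=\nabla\pi+\tfrac43\delta^2\Delta b.
\end{gathered}
\end{equation}
The second line defines $\nabla\pi$. We apply Lemma \ref{Lem:Stokes} with $\lambda=i\omega$ at each frequency $\omega\in I$, which gives a decomposition $W=-Y+Z$.

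The operators in that lemma are holomorphic in $\lambda$. By Cauchy's estimates, their derivatives in $\omega$ obey the same bounds near $I$. After multiplication by a fixed cut--off function equal to one on $I$, they act as convolutions in $\tau$ with kernels decaying like $(1+\tau^2)^{-1}$. Writing $[f]_q=\sup_\tau\|f(\tau)\|_{\tilde L^q}$, we obtain for $q\in\{2,6\}$
\begin{equation}\label{ZEst}
[Z]_q+\delta[\nabla Z]_q+[e]_q\leq C\delta\big([b]_q+[\nabla b]_q+\delta[\Delta b]_q\big).
\end{equation}
In the same way, with the cut--off function $\zeta$ from the Appendix,
\begin{equation}\label{YForm}
Y(\tau)=\int_\R\mathcal K(\tau-\tau',d/\delta)\,\zeta b(\tau')\,d\tau',\qquad|\mathcal K(\tau,y)|+|\partial_y\mathcal K(\tau,y)|\leq\frac{Ce^{-cy}}{1+\tau^2}.
\end{equation}
All these functions have frequencies in $I$, so $[\partial_\tau f]_q\leq C[f]_q$ by Bernstein's inequality. Now \eqref{Neumann}, \eqref{Split} and \eqref{ZEst} give
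\[
[b]_q+[\nabla b]_q\leq C(1+[s]_q),\qquad[\Delta b]_q\leq C(1+[\nabla s]_q),\qquad[\nabla s]_q\leq C\big(1+[s]_q+\delta^2[\nabla s]_q\big).
\]
The last term is absorbed for large $n$. Taking $q=2$ we bound $s$ in $H^1\subset\tilde L^6$. Taking $q=6$ we then bound $s$ and $b$ in $\tilde W^{1,6}$, and \eqref{Neumann} bounds $b$ in $C^{1,\alpha}$. The same holds for the $\tau$--derivatives. Hence \eqref{ZEst}, \eqref{YForm} and \eqref{Hardy} yield
\[
[Z]_6+[\partial_\tau Z]_6+\delta[\nabla Z]_6+[e]_6\leq C\delta,\qquad|Y|+|\partial_\tau Y|+\delta|\nabla Y|\leq Ce^{-cd/\delta},\qquad[Y]_2\leq C\delta^{1/2}.
\]
Since $k$ decays, Lemma \ref{Lem:Disp} applies to $(s,b)$. This proves (iii) and the boundedness of $(s,V)$.

Finally, $\int_\Omega h\cdot z+\nu a(V,z)=0$ and $\eps h=e+\partial_\tau Z-\partial_\tau Y$. Therefore
\[
\eps\|h\cdot z\|_2\leq\|e+\partial_\tau Z\|_3\|z\|_6+C\delta\|z/d\|_{L^2(\Gamma_{d_0})}\leq C\delta\|\nabla z\|_2,
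\]
which is (ii) with $\beta_n=C\sqrt\eps$.
\end{proof}

\subsection{Uniform estimates}
The initial energies in Theorem \ref{Thm:Limit} are bounded, so \eqref{Energy} holds uniformly in $n$. We claim that the field $V$ from Lemma \ref{Lem:Corr} satisfies
\begin{equation}\label{Nonlin}
\int_0^T\Big|\int_\Omega\rho u\otimes u:\nabla V\Big|\,dt+\eps^{-2}\int_0^T\!\!\int_\Omega|p(\rho|1)\dvr V|\to0.
\end{equation}
Theorem \ref{Thm:Press} with $(s,U)=(0,0)$ and \eqref{Point} show that $\eps^{-2}\int_J\int_\Omega|p(\rho|1)|\leq C\eps$ whenever $|J|\leq\eps$. As $\dvr V=\dvr b$, the second term in \eqref{Nonlin} tends to zero by \eqref{Disp}.

In the first term, the contribution of $b$ is at most $C\int_0^T\|\nabla b\|_\infty\,dt=o(1)$. By \eqref{Hardy}, the contribution of $Y$ is at most $C\delta\int_0^T\|\nabla u\|_2^2\leq C\delta/\nu$. For $Z$ we write $\rho=1+\eps\sigma$ and integrate by parts:
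\[
\Big|\int_\Omega\rho u\otimes u:\nabla Z\Big|\leq C\|Z\|_3\|u\|_6\|\nabla u\|_2+\eps\|\sigma\|_2\|u\|_6^2\|\nabla Z\|_6\leq C(\delta+\eps)\|\nabla u\|_2^2.
\]
The time integral is at most $C(\delta+\eps)/\nu$. Since $Z=0$ unless $\eps/\nu\to0$, \eqref{Nonlin} follows.

\subsection{Convergence}\label{Sub:Conv}
\begin{proof}[Proof of Theorem \ref{Thm:Limit}]
Fix $\eta$ and take $(s,V)$ from Lemma \ref{Lem:Corr}. In this proof the constants $C$ are independent of $\eta$, while the terms $o(1)$ and $O(\eps)$ may depend on it. Put $\tilde v=\mathsf T_Rv$. By \eqref{Trunc}, uniformly on $[0,T]$,
\[
\|\tilde v-v\|_{H^3}\to0,\qquad\tilde e:=\partial_t\tilde v+\tilde v\cdot\nabla\tilde v+\nabla\Pi\to0\text{ in }L^2.
\]
Let $U=\tilde v+V$, $w=u-U$, $r=1+\eps s$, $\E=\E(\rho,u|r,U)$ and
\[
\mathcal F=\E(\rho,u|1,0)-\int_\Omega(\rho u\cdot U+\sigma s)+\frac12\int_\Omega(|U|^2+s^2).
\]
We have $P(\rho|r)=P(\rho|1)-(P'(r)-P'(1))(\rho-1)+P(1|r)$ and $P''(1)=1$. Since $(s,U)$ is bounded in $\tilde L^\infty$, Taylor's formula gives $\mathcal F=\E+O(\eps)$. The energy inequality, \eqref{Test} and Lemma \ref{Lem:Corr}(ii) yield
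\begin{align*}
\mathcal F(t)+\nu\int_0^ta(u,w)\leq\mathcal F(0)&-\int_0^t\!\!\int_\Omega\big((\rho u-U)\cdot(\partial_t\tilde v+g_1+h)+(\sigma-s)g_0\big)\\
&-\int_0^t\!\!\int_\Omega\big(\rho u\otimes u:\nabla(\tilde v+V)+\eps^{-2}p(\rho|1)\dvr V\big).
\end{align*}
The terms containing $\nabla V$ and $\dvr V$ in the second line are $o(1)$ by \eqref{Nonlin}. As $\rho u-U=\rho w+\eps\sigma U$, the terms with $g_0,g_1$ are bounded by $C\eta\esssup_{(0,t)}\E^{1/2}+o(1)$.

For the term with $h$ we use $\rho u-U=w+\eps\sigma u$ and Lemma \ref{Lem:Corr}(ii):
\[
-\int_\Omega(\rho u-U)\cdot h-\nu a(u,w)\leq-\nu a(w,w)-\nu a(\tilde v,w)+C\beta_n\sqrt\nu\big(\|\nabla w\|_2+\|\nabla u\|_2\big).
\]
By Young's inequality and \eqref{Energy}, the time integral of the right--hand side is at most $o(1)$.

It remains to treat the terms with $\tilde v$. With $u'=u-\tilde v=w+V$,
\begin{align*}
\int_\Omega(\rho u-U)\cdot\partial_t\tilde v+\rho u\otimes u:\nabla\tilde v={}&\int_\Omega\rho u'\otimes u':\nabla\tilde v+V\cdot(\tilde v\cdot\nabla\tilde v)+(\rho u-U)\cdot\tilde e\\
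&+\int_\Omega\rho(u-\tilde v)\cdot\nabla\frac{|\tilde v|^2}{2}-(\rho u-\tilde v-V)\cdot\nabla\Pi.
\end{align*}
The first integral on the right is bounded by $C(\E+\|V\|_4^2+\|V\|_4)+o(1)$. Lemma \ref{Lem:Corr}(iii) gives
\begin{equation}\label{L4}
\int_0^T\|(s,V)\|_4^2\,dt\to0.
\end{equation}
For the second integral let $G$ stand for $\Pi$ or $|\tilde v|^2/2$. Both are bounded in $C^1([0,T];H^1)$. We have $\int_\Omega\tilde v\cdot\nabla G=0$ and hence $\int_\Omega\rho\tilde v\cdot\nabla G=O(\eps)$. The equations $\dvr(\rho u)=-\eps\partial_t\sigma$ and $\dvr V=\eps(g_0-\partial_ts)$ and integration by parts in time show that $\int_0^t\int_\Omega\rho u\cdot\nabla G$ and $\int_0^t\int_\Omega V\cdot\nabla G$ are $O(\eps)$ as well.

Altogether,
\[
\E(t)\leq\E(0)+C\int_0^t\E+C\eta\esssup_{(0,t)}\E^{1/2}+o(1).
\]
The assumptions on the data and Lemma \ref{Lem:Corr}(i) give $\E(0)\leq C\eta^2+o(1)$. By the Gronwall lemma and \eqref{Point},
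\begin{equation}\label{Almost}
\esssup_{(0,T)}\big(\|\sqrt\rho(u-v-V)\|_2+\|\sigma-s\|_2\big)\leq C\eta+o(1).
\end{equation}
Since $\eta$ is arbitrary, \eqref{L4} and \eqref{Almost} imply \eqref{Local}.

By Lemma \ref{Lem:Corr}(ii), the difference $\bar X=(\bar s,\bar V)=(s-s^{ac},V-V^{ac})$ satisfies
\[
\frac12\frac{d}{dt}\|\bar X\|_2^2+\nu a(\bar V,\bar V)\leq\|(g_0,g_1)\|_2\|\bar X\|_2+\beta_n\sqrt\nu\|\nabla\bar V\|_2.
\]
Hence $\sup_t\|\bar X\|_2\leq C\eta+o(1)$, and \eqref{Global} follows from \eqref{Almost}.
\end{proof}

\subsection{Rate of convergence}
\begin{proof}[Proof of Theorem \ref{Thm:Rate}]
Let $(s,\Psi)$ solve \eqref{Free} and put $b=\nabla\Psi$ and $\lambda_\eps(t)=(1+t/\eps)^{-1}$. Then $\eps\leq C\lambda_\eps$ and $\int_0^T\lambda_\eps\leq C\eps|\log\eps|$. The $H^3$ norm of $(s,b)$ is conserved. By Kirchhoff's formula, $s$ is supported in $\{||x|-\tau|\leq D\}$ and $\|s\|_{W^{2,\infty}}\leq C(1+\tau)^{-1}$. Since $b\rightharpoonup0$ as $\tau\to\infty$, we have $b(\tau)=\int_\tau^\infty\nabla s\,d\tau'$. For fixed $x$ the integrand lives on an interval of length $2D$. Therefore
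\begin{equation}\label{Decay}
\|(s,b)(t)\|_{W^{1,\infty}}\leq C\lambda_\eps(t).
\end{equation}

On $[0,T]$ the fields $\curl v$ and $\partial_t\curl v$ are supported in a fixed ball. Being solenoidal, they have zero mean. By the Biot--Savart law, $v$, its spatial derivatives and $\partial_tv$ are $O(|x|^{-3})$ at infinity. Put
\[
U=\mathsf T_R(v-v_0)+(v_0+b)=v+b+z_R.
\]
The field $v_0+b=u_0-\eps^{-1}\int_0^t\nabla s$ is supported in $B(0,R)$, so $U$ vanishes on $\partial\Omega$. Moreover $\dvr z_R=0$, and \eqref{Trunc} gives
\[
\|z_R\|_{H^3}+\|\partial_tz_R\|_2\leq CR^{-3/2}\leq C\eps.
\]
Thus $(s,U)$ is admissible in \eqref{REI} and in Theorem \ref{Thm:Press}. With $r=1+\eps s$, \eqref{Euler}, \eqref{Free} and \eqref{Decay} give
\begin{equation}\label{Resid}
\|\partial_tU+U\cdot\nabla U+\eps^{-1}P''(r)\nabla s+\nabla\Pi\|_2+\|\dvr(sU)\|_2+\|\dvr U\|_\infty\leq C\lambda_\eps.
\end{equation}
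Let $w=u-U$, $\E=\E(\rho,u|r,U)$ and
\[
\mathcal Y(t)=\E(0)+\esssup_{(0,t)}\E+\nu\int_0^t\|\nabla w\|_2^2.
\]
Three terms in \eqref{REI} need an argument.

First, we split $(0,t)$ into consecutive intervals of length at most $\eps$ and apply \eqref{PressEst} on each of them. This gives
\begin{equation}\label{Weighted}
\eps^{-2}\int_0^t\lambda_\eps\int_\Omega p_c\leq C\eps|\log\eps|\big(\mathcal Y(t)+\eps\big).
\end{equation}
Second, $\rho w=(\rho u-U)-(\rho-r)U-\eps sU$ and $\dvr(\rho u-U)=-\partial_t(\rho-r)$. Hence
\[
\int_0^t\!\!\int_\Omega\rho w\cdot\nabla\Pi=\Big[\int_\Omega(\rho-r)\Pi\Big]_0^t-\int_0^t\!\!\int_\Omega\big((\rho-r)(\partial_t\Pi+U\cdot\nabla\Pi)+\eps sU\cdot\nabla\Pi\big),
\]
which is $O(\eps\mathcal Y^{1/2}+\eps^2|\log\eps|)$. Third, $w=\rho w-\eps\sigma w$ and $\mathcal LU$ is bounded in $\tilde L^3$, so
\[
\nu|a(U,w)|=\nu\Big|\int_\Omega w\cdot\mathcal LU\Big|\leq C\nu\E^{1/2}+C\eps\nu\|\nabla w\|_2.
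\]
The other terms are estimated directly by \eqref{Point}, \eqref{Resid} and $\|\nabla U\|_\infty\leq C$. We arrive at
\[
\mathcal Y(t)\leq C\Big(\E(0)+\int_0^t\mathcal Y+(\eps|\log\eps|+\nu)\mathcal Y(t)^{1/2}+\eps|\log\eps|\,\mathcal Y(t)+\eps^2|\log\eps|\Big).
\]
For small $\eps$ the Gronwall lemma yields $\mathcal Y(T)\leq C(\E(0)+\eps^2|\log\eps|^2+\nu^2)$. As $U(0)=u_0$, we have $\E(0)\leq C\|(\sigma_{0,\eps}-\sigma_0,u_{0,\eps}-u_0)\|_2^2$, and \eqref{Rate} follows.

\emph{Proof of (a).} Here $s=0$ and $b=0$. Hence $\|\sigma\|_2$, $\|\rho u-v\|_2$ and $\|\rho u\otimes u-v\otimes v\|_1$ are $O(\mathcal D)$. We test the momentum equation and \eqref{Euler} with $v_0$ and subtract. This gives $\nu\int_0^t\int_\Omega u\cdot\Delta v_0=O(\mathcal D)$. Writing $u=\rho u-\eps\sigma u$ and using \eqref{Energy}, we deduce
\[
\nu\Big|\int_0^t\!\!\int_{\R^3}v\cdot\Delta v_0\Big|\leq C\mathcal D.
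\]
The integral is nonzero for a small fixed $t$, since its derivative at $t=0$ is $-\|\nabla v_0\|_2^2$.

\emph{Proof of (b).} Here $v=0$. Let $(s^*,b^*)$ be the free wave with data $(\sigma_0^*,0)$, where $\sigma_0^*\in C_c^\infty(B(0,D))$ is radial and equals $2$ on $B(0,D/2)$. The integral $\int(b\cdot b^*+ss^*)$ is constant in time. We use $(s^*,b^*)$ in \eqref{Test} and treat the viscous term as above. For a.a.\ $t\in(T/2,T)$ we get
\[
\int_0^t\!\!\int_\Omega\big(\rho u\otimes u:\nabla b^*+\eps^{-2}p(\rho|1)\dvr b^*\big)=O(\mathcal D+\eps+\nu).
\]
We can write $\eps^{-2}(p(\rho|1)-p_c)=H(\rho)\sigma^2$, where $H$ is bounded and tends to $\frac12p''(1)$ as $\rho\to1$. Hence \eqref{Rate} implies, uniformly in time as $\eps,\nu\to0$,
\[
\|\rho u\otimes u-b\otimes b\|_1+\|H(\rho)\sigma^2-\tfrac12p''(1)s^2\|_1\to0.
\]
Together with $\|\nabla b^*\|_\infty\leq C\lambda_\eps$ and \eqref{Weighted}, this gives
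\begin{equation}\label{Cubic}
\int_0^t\!\!\int_{\R^3}\big(b\otimes b:\nabla b^*+\tfrac12p''(1)s^2\dvr b^*\big)=O(\mathcal D+\nu)+o(\eps|\log\eps|).
\end{equation}
Let $F(y)=\frac12y\sigma_0(|y|)$ for $y\in\R$. For $\tau\geq2D$ the radial wave $(s,b)$ is supported in $\{||x|-\tau|\leq D/2\}$. On this set
\[
s=\frac{F(|x|-\tau)}{|x|},\qquad b=s\frac{x}{|x|}+O(\tau^{-2}),\qquad\nabla b^*=\frac{x\otimes x}{|x|^3}+O(\tau^{-2}).
\]
The left--hand side of \eqref{Cubic} therefore equals $2\pi(2+p''(1))\|F\|^2_{L^2(\R)}\,\eps|\log\eps|+O(\eps)$. This proves (b).
\end{proof}

\section{Appendix}
The first lemma rests on two known results. If $f$ is smooth and periodic, has zero mean and satisfies $f>-1$, then
\begin{equation}\label{MA}
\det(\mathbb I+D^2\phi)=1+f,\qquad\mathbb I+D^2\phi>0,
\end{equation}
has a unique smooth periodic solution with zero mean \cite{Li}. By the implicit function theorem in H\"older spaces, $\phi$ depends smoothly on $f$.

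The second result is Caffarelli's estimate \cite{Ca}, see also \cite[Chapter 6]{Gu}. There is $\theta_1>0$ with the following property. Let $S$ be convex with $B(0,1)\subset S\subset B(0,3)$, and let $g$ be smooth and convex with $g|_{\partial S}=0$ and $|\det D^2g-1|\leq\theta_1$. Then $D^2g$ is bounded in $L^4(\{g\leq\frac12\min g\})$ by an absolute constant.

\begin{Lemma}\label{Lem:MA}
There are absolute constants $\theta_0\in(0,\frac12]$ and $C$ such that for $|f|\leq\theta_0$ the solution of \eqref{MA} with period cube $Q$ satisfies
\[
\int_Q\big(|D^2\phi|^2+|D^2\phi|^4\big)\leq C\int_Qf^2.
\]
\end{Lemma}

\begin{proof}
For $\lambda>0$ we have $\lambda-1-\log\lambda\geq c\min\{|\lambda-1|,|\lambda-1|^2\}$. Summing over the eigenvalues of $\mathbb I+D^2\phi$ and using $\int_Q\Delta\phi=\int_Qf=0$, we find
\begin{equation}\label{Min}
c\int_Q\min\{|D^2\phi|,|D^2\phi|^2\}\leq\int_Q\big(f-\log(1+f)\big)\leq\int_Qf^2.
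\end{equation}
Let $\mathcal O\subset\R^3$ be the open periodic set on which the maximal function of $|D^2\phi|$ exceeds $2$. By the weak type inequality and \eqref{Min},
\[
|\mathcal O\cap Q|\leq C\int_{Q\cap\{|D^2\phi|>1\}}|D^2\phi|\leq C\int_Qf^2.
\]
In particular $\mathcal O\neq\R^3$ if $\theta_0$ is small. Outside $\mathcal O$ we have $|D^2\phi|\leq2$, and \eqref{Min} suffices. It remains to prove $\int_{\mathcal O\cap Q}|D^2\phi|^4\leq C|\mathcal O\cap Q|$.

Fix $y\notin\mathcal O$ and consider the nonnegative convex function
\[
g(x)=\tfrac12|x-y|^2+\phi(x)-\phi(y)-\nabla\phi(y)\cdot(x-y).
\]
The means of $\Delta g$ over all balls centred at $y$ are bounded, so the mean of $g$ over $B(y,2l)$ is at most $Cl^2$. Since $g$ is subharmonic and nonnegative, $g(x)\leq C_1|x-y|^2$. The convex set $S=\{g<4C_1l^2\}$ thus contains $B(y,2l)$. Since $\det D^2g\geq\frac12$, comparison with a quadratic polynomial on the John ellipsoid of $S$ gives $|S|\leq Cl^3$. Consequently $S\subset B(y,Cl)$.

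The affine map that normalizes $S$ therefore has bounded eccentricity. As $g\leq C_1l^2$ on $B(y,l)$, Caffarelli's estimate gives
\[
\int_{B(y,l)}|D^2\phi|^4\leq Cl^3\qquad\text{for all }y\notin\mathcal O,\ l>0.
\]
By Vitali's lemma there are disjoint balls $B(x_i,l_i)$, with $x_i\in\mathcal O\cap Q$ and $l_i=\operatorname{dist}(x_i,\R^3\setminus\mathcal O)$, such that the balls $B(x_i,5l_i)$ cover $\mathcal O\cap Q$. Each of the latter lies in a ball $B(y_i,6l_i)$ with $y_i\notin\mathcal O$. By periodicity $\sum_il_i^3\leq C|\mathcal O\cap Q|$, and the claim follows.
\end{proof}

The next lemma is a version of the corrector of Kato \cite{Ka} that loses no derivatives. From now on $\Omega$ is of type $(\alpha,A)$, and $\zeta$ is a fixed smooth function of $d$ that equals one on $\Gamma_{d_0/2}$ and vanishes outside $\Gamma_{d_0}$.

\begin{Lemma}\label{Lem:Kato}
For $\delta\leq d_0/4$ there is a linear operator $K_\delta$ such that $K_\delta b$ is solenoidal, vanishes outside $\Gamma_\delta$ and outside the $\delta$--neighbourhood of $\supp b$, and satisfies
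\begin{gather*}
\|K_\delta b\|_q+\|d\,\nabla K_\delta b\|_q\leq C\|b\|_{L^q(\Gamma_{2\delta})},\qquad1\leq q\leq\infty,\\
\|\nabla K_\delta b\|_2\leq C\big(\delta^{-1/2}\|b\|_{L^2(\partial\Omega)}+\|b\|_{H^1}\big).
\end{gather*}
If $b$ is Lipschitz and tangent to $\partial\Omega$, then $K_\delta b$ is Lipschitz and equals $b$ on $\partial\Omega$.
\end{Lemma}

\begin{proof}
Let $\Theta$ be a mollifier supported in $B(0,\frac12)$ and put
\[
g=\zeta\,\n\times b,\qquad\tilde g(x)=\int g(x+d(x)z)\Theta(z)\,dz.
\]
Let $\mathsf Af(x)$ be the mean of $|f|$ over $B(x,d(x)/2)$. By Schur's test, $\mathsf A$ is bounded on $L^q(\Omega)$ and from $L^q(\Gamma_{2\delta})$ to $L^q(\Gamma_\delta)$. Differentiating either $g$ or the kernel, we get
\begin{equation}\label{Av}
\begin{gathered}
|\tilde g|+d|\nabla\tilde g|+d^2|\nabla^2\tilde g|\leq C\mathsf Ag,\qquad|\nabla\tilde g|+d|\nabla^2\tilde g|\leq C\mathsf A\nabla g,\\
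\|(\tilde g-g)/d\|_q\leq C\|\nabla g\|_q.
\end{gathered}
\end{equation}
For a smooth profile $\vartheta$ with $\vartheta(0)=0$ and $\vartheta'(0)=1$ define
\begin{equation}\label{KDef}
K^\vartheta_\delta b=-\curl\big(\delta\vartheta(d/\delta)\tilde g\big)=-\vartheta'(d/\delta)\,\n\times\tilde g-\delta\vartheta(d/\delta)\curl\tilde g.
\end{equation}
We take $K_\delta=K_\delta^\vartheta$ with a fixed $\vartheta$ supported in $[0,1)$. Since $\delta|\vartheta(d/\delta)|\leq Cd$, \eqref{Av} gives on $\Gamma_\delta$
\[
|K_\delta b|+d|\nabla K_\delta b|\leq C\mathsf Ag,\qquad|\nabla K_\delta b|\leq C(\delta^{-1}\mathsf Ag+\mathsf A\nabla g).
\]
The estimates and the Lipschitz property follow, using \eqref{Hardy}. If $b$ is Lipschitz and tangent, the boundary value is $-\n\times(\n\times b)=b$.
\end{proof}

The last lemma uses the resolvent estimate of Farwig, Kozono and Sohr \cite{FKS1,FKS2}, whose constant depends on the domain only through its uniform $C^2$ character. We apply it with the spectral parameter $\lambda/\delta^2$, where $\delta\leq1$ and $\lambda$ lies in a compact set $\Sigma\subset\mathbf C\setminus(-\infty,0]$. For $2\leq q<\infty$ it states that the solution of $\lambda z-\delta^2\Delta z+\nabla\pi=f$, $\dvr z=0$, $z|_{\partial\Omega}=0$ satisfies
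\begin{equation}\label{FKS}
\|z\|_{\tilde L^q}+\delta\|\nabla z\|_{\tilde L^q}+\delta^2\|\nabla^2z\|_{\tilde L^q}+\|\nabla\pi\|_{\tilde L^q}\leq C(q,\Sigma,\alpha,A)\|f\|_{\tilde L^q}.
\end{equation}

\begin{Lemma}\label{Lem:Stokes}
Let $q\in\{2,6\}$, $\lambda\in\Sigma$ and let $\delta$ be small. Let $b\in W^{1,q}(\Omega)$ be a gradient field tangent to $\partial\Omega$ with $\Delta b\in L^q(\Omega)$. Then the solution $W\in H^1(\Omega)$ of
\[
\lambda W-\delta^2\Delta W+\nabla\pi=0,\qquad\dvr W=0,\qquad W|_{\partial\Omega}=-b
\]
has the form $W=-Y+Z$, where $Y=e^{-\sqrt\lambda\,d/\delta}\zeta b$ and
\[
\|Z\|_{\tilde L^q}+\delta\|\nabla Z\|_{\tilde L^q}+\|\nabla\pi\|_{\tilde L^q}\leq C(\Sigma,\alpha,A)\,\delta\big(\|b\|_{\tilde W^{1,q}}+\delta\|\Delta b\|_{\tilde L^q}\big).
\]
The linear map $b\mapsto(Z,\nabla\pi)$ is holomorphic in $\lambda$.
\end{Lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the norm of $\tilde L^q$, and we normalize $\|b\|_{\tilde W^{1,q}}+\delta\|\Delta b\|=1$. Put $\mu=\sqrt\lambda$, so that $\operatorname{Re}\mu\geq c>0$. Since $|\nabla d|=1$,
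\[
(\lambda-\delta^2\Delta)Y=e^{-\mu d/\delta}\Big(\mu\delta\big(\Delta d\,\zeta b+2\n\cdot\nabla(\zeta b)\big)-\delta^2\Delta(\zeta b)\Big),
\]
which is $O(\delta)$ in $\tilde L^q$. We have to correct the divergence of $Y$ at the same cost.

Take $\vartheta(y)=(1-e^{-\mu y})/\mu$ in \eqref{KDef} and put
\[
Y_1=K_\delta^\vartheta b-Y=-e^{-\mu d/\delta}\big(\n\times(\tilde g-g)+\zeta(b\cdot\n)\n\big)-\delta\vartheta(d/\delta)\curl\tilde g.
\]
Then
\[
\dvr Y_1=-\dvr Y=e^{-\mu d/\delta}\big(\mu\delta^{-1}\zeta\,b\cdot\n-\dvr(\zeta b)\big).
\]
We have $|\vartheta(y)|\leq C\min\{y,1\}$ and $\nabla\dvr b=\Delta b$, and Hardy's inequality gives $\|\zeta\,b\cdot\n/d\|\leq C$. Together with \eqref{Av}, this shows that $Y_1/d\in L^q$ and
\begin{equation}\label{Y1}
\|Y_1\|+\delta\|\nabla Y_1\|+\delta^2\|\nabla\dvr Y_1\|\leq C\delta.
\end{equation}
In particular $Y_1\in W_0^{1,q}(\Omega)$.

Next we regularize $Y_1$ without changing its divergence. Cover $\overline\Omega$, with bounded overlap, by balls $B_i$ of radius comparable to $\delta$ that are either centred on $\partial\Omega$ or satisfy $2B_i\subset\Omega$. Let $\psi_i$ be a subordinate partition of unity. Choose domains $D_i$ with $\Omega\cap2B_i\subset D_i\subset\Omega$ such that, up to a rigid motion, $\delta^{-1}D_i$ is a $C^2$--small perturbation of one of two fixed smooth domains.

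The function $G_i=\dvr(\psi_iY_1)\in W^{1,q}(D_i)$ has zero mean. Solving a Stokes problem in $D_i$ with prescribed divergence \cite[Section IV.6]{Ga}, we obtain a field in $W^{2,q}\cap W_0^{1,q}(D_i)$ with divergence $G_i$. Multiply it by a cut--off function that equals one on $B_i$ and is supported in $2B_i$. The resulting error in the divergence belongs to $W_0^{1,q}(D_i)$ and has zero mean, so the Bogovskii operator removes it by a field in $W_0^{2,q}(D_i)$. After extension by zero we have $Y^i\in W^{2,q}\cap W_0^{1,q}(\Omega)$ with $\dvr Y^i=G_i$. By scaling,
\[
\|Y^i\|_q+\delta\|\nabla Y^i\|_q+\delta^2\|\nabla^2Y^i\|_q\leq C\delta\big(\|G_i\|_q+\delta\|\nabla G_i\|_q\big),
\]
and the same holds with $2$ in place of $q$. By \eqref{Y1}, the field $Y_2=\sum_iY^i$ satisfies
\[
\dvr Y_2=-\dvr Y,\qquad\|Y_2\|+\delta\|\nabla Y_2\|+\delta^2\|\nabla^2Y_2\|\leq C\delta.
\]

The field $z=W+Y+Y_2$ is solenoidal, vanishes on $\partial\Omega$ and solves
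\[
\lambda z-\delta^2\Delta z+\nabla\pi=(\lambda-\delta^2\Delta)(Y+Y_2).
\]
The right--hand side is $O(\delta)$ in $\tilde L^q$. Weak solutions of this problem are unique, so \eqref{FKS} applies, and $Z=z-Y_2$ has the required bound. Finally, $W$ and $Y$ are holomorphic in $\lambda$ with values in $H^1$. Combined with the locally uniform bound just proved, this gives the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACDF} L. Ambrosio, M. Colombo, G. De Philippis, A. Figalli, Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case, \emph{Comm. Partial Differential Equations} 37 (2012), 2209--2227.
\bibitem{Ca} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation, \emph{Ann. of Math.} 131 (1990), 135--150.
\bibitem{CS} N. F. Carnahan, K. E. Starling, Equation of state for nonattracting rigid spheres, \emph{J. Chem. Phys.} 51 (1969), 635--636.
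\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions, N. Masmoudi, Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 78 (1999), 461--471.
\bibitem{FKS1} R. Farwig, H. Kozono, H. Sohr, An $L^q$-approach to Stokes and Navier--Stokes equations in general domains, \emph{Acta Math.} 195 (2005), 21--53.
\bibitem{FKS2} R. Farwig, H. Kozono, H. Sohr, On the Stokes operator in general unbounded domains, \emph{Hokkaido Math. J.} 38 (2009), 111--136.
\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y, Relative entropies, suitable weak solutions, and weak--strong uniqueness for the compressible Navier--Stokes system, \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.
\bibitem{FLM} E. Feireisl, Y. Lu, J. M\'alek, On PDE analysis of flows of quasi-incompressible fluids, \emph{Z. Angew. Math. Mech.} 96 (2016), 491--508.
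\bibitem{FLN} E. Feireisl, Y. Lu, A. Novotn\'y, Weak--strong uniqueness for the compressible Navier--Stokes equations with a hard-sphere pressure law, \emph{Sci. China Math.} 61 (2018), 2003--2016.
\bibitem{FNS} E. Feireisl, \v S. Ne\v casov\'a, Y. Sun, Inviscid incompressible limits on expanding domains, \emph{Nonlinearity} 27 (2014), 2465--2477.
\bibitem{FZ} E. Feireisl, P. Zhang, Quasi-neutral limit for a model of viscous plasma, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 271--295.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{Gu} C. E. Guti\'errez, \emph{The Monge--Amp\`ere Equation}, Birkh\"auser, 2001.
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843.
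\bibitem{KN} M. Kalousek, \v S. Ne\v casov\'a, Singular limit for the compressible Navier--Stokes equations with the hard sphere pressure law on expanding domains, arXiv:2204.01149.
\bibitem{Ka} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984, 85--98.
\bibitem{KLN} J. P. Kelliher, M. C. Lopes Filho, H. J. Nussenzveig Lopes, Vanishing viscosity limit for an expanding domain in space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2521--2537.
\bibitem{Li} Y. Y. Li, Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type, \emph{Comm. Pure Appl. Math.} 43 (1990), 233--271.
\bibitem{Lo} G. Loeper, On the regularity of the polar factorization for time dependent maps, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 343--374.
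\bibitem{MB} A. J. Majda, A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.
\bibitem{Ma} N. Masmoudi, Incompressible, inviscid limit of the compressible Navier--Stokes system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 199--224.
\bibitem{MSWZ} N. Masmoudi, C. Sun, C. Wang, Z. Zhang, Incompressible and vanishing vertical viscosity limit for the compressible Navier--Stokes system with Dirichlet boundary conditions, arXiv:2501.05063.
\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.
\bibitem{St} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.
\bibitem{Su} F. Sueur, On the inviscid limit for the compressible Navier--Stokes system in an impermeable bounded domain, \emph{J. Math. Fluid Mech.} 16 (2014), 163--178.
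\bibitem{TWZ} T. Tang, E. Wiedemann, L. Zhu, Inviscid incompressible limit for degenerate compressible Navier--Stokes equations on expanding domains, arXiv:2607.25028.
\end{thebibliography}

\end{document}
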